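\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ka}{K\!a_{c_1}}
\newcommand{\Kinf}{K\!a_{c_1}^{(\infty)}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Infinite orbits of the Ricci operator on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
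We study the K\"ahler metrics on a Fano manifold $M$ whose iterated Ricci forms are all positive, that is, the infinite orbits of Nadel's Ricci operator. They form a locally compact space. We show that its cohomology with compact supports is, up to a shift, the reduced cohomology of the space of positive currents in $c_1(M)$ with nontrivial multiplier ideal sheaf. It is nonempty and contains only K\"ahler-Einstein metrics exactly when Tian's invariant satisfies $\alpha_M>1$. If the general anticanonical divisor has canonical singularities, and in particular on every Fano manifold of dimension at most four, we obtain infinite orbits which are not Einstein, whether or not $M$ admits a K\"ahler-Einstein metric.
\end{abstract}

\section*{Introduction}

Let $M$ be a Fano manifold of complex dimension $n$ and let $\Ka$ be the space of K\"ahler forms in $c_1(M)$. We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. The Ricci form $\Ric\omega=-dd^c\log\omega^n$ of $\omega\in\Ka$ belongs to $c_1(M)$. When it is positive it has a Ricci form of its own, $\Ric^{(2)}\omega$, and one may continue until positivity fails. This dynamical system was introduced by Nadel \cite{Na2}, and its fixed points are the K\"ahler-Einstein metrics. Our subject is the set on which it runs forever,
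$$
\Kinf=\{\omega\in\Ka\ :\ \Ric^{(k)}\omega>0\ \text{ for all }k\ge1\}.
$$
(The same symbol has another meaning in \cite{Ke}.)

Nadel excluded nontrivial periodic points of orders two and three, and Keller \cite{Ke} and Rubinstein \cite{Ru1,Ru2} excluded all orders. They also reversed the iteration by means of the Calabi-Yau theorem \cite{Ya}. Most later work concerns this inverse iteration. It converges modulo automorphisms when a K\"ahler-Einstein metric exists \cite{BBEGZ,DR2}, and the same holds for its extension to constant scalar curvature \cite{Zh}. Much less is known in Nadel's original direction. Rubinstein \cite[Section 10]{Ru2} measured the length of an orbit by its \emph{Ricci index}, and asked what the set $\Kinf$ of metrics of infinite index is. Keller \cite[Section 3]{Ke} showed that an infinite orbit which is not Einstein cannot converge smoothly, leaving open whether such orbits exist. Infinite orbits of homogeneous Riemannian metrics were studied in \cite{PR}. Note that the Calabi-Yau theorem gives metrics of arbitrarily large index, but does not show that $\Kinf$ is nonempty.

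We answer Rubinstein's question in terms of another of Nadel's constructions, the multiplier ideal sheaf \cite{Na1}. Let $\cN$ be the compact space of closed positive currents in $c_1(M)$ whose multiplier ideal sheaf is nontrivial. Our main result, Theorem \ref{main}, says that on \emph{every} Fano manifold the space $\Kinf$ is locally compact and
\begin{equation}\label{iso}
H^q_c\big(\Kinf\big)\simeq \widetilde H^{q-1}(\cN)\qquad\text{for all }q\ge0 .
\end{equation}
Moreover, an infinite orbit which is not Einstein accumulates only on $\cN$. We then determine when infinite orbits characterise K\"ahler-Einstein metrics. The set $\Kinf$ is nonempty and consists of such metrics if and only if $\alpha_M>1$ (Theorem \ref{rigid}). Finally, (\ref{iso}) is an existence theorem which needs no stability condition. Suppose that $n\ge2$ and that the general anticanonical divisor is normal with canonical singularities. Then there are infinite orbits which are not Einstein, and every anticanonical divisor is a weak limit of metrics of infinite index. If $h^0(-K_M)\ge2$, these metrics form a space of dimension at least $2h^0(-K_M)-1$ (Theorem \ref{exist}).

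The paper is organized as follows. In Section \ref{s1} we extend the inverse Ricci operator to currents with trivial multiplier ideal. Section \ref{s2} contains the main estimate, which shows that this extension is proper and properly homotopic to the identity. Theorems \ref{main} and \ref{rigid} are proved in Section \ref{s3}. The passage from a homotopy to the cohomology of an invariant set is familiar from the theory of attractors \cite{KR}, and the role of $\cN$ recalls that of the barycentre spaces in conformal geometry \cite{DM}. In Section \ref{s4} we describe $\cN$ near a general anticanonical divisor and prove Theorem \ref{exist}. Section \ref{s5} gives examples and says what remains open.

\section{Positive and negative Ricci iterations for currents}\label{s1}

Fix $\omega_0\in\Ka$ and put
$$
V=\int_M\omega_0^n,\qquad \MA(\vp)=\frac1V(\omega_0+dd^c\vp)^n,\qquad \mu_0=\MA(0).
$$
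Let $\nu$ be the smooth probability volume form with $-dd^c\log\nu=\omega_0$. It defines a hermitian metric $|\cdot|$ on $-K_M$ of curvature $\omega_0$.

Let $\cC$ be the space of closed positive $(1,1)$-currents in $c_1(M)$, with the weak topology. We write $T\in\cC$ as
$$
T=\omega_0+dd^c\vp_T,\qquad \int_M\vp_T\,d\mu_0=0 .
$$
The map $T\mapsto\vp_T$ is an affine homeomorphism onto a compact convex subset of $L^1$. This subset is bounded in every $L^q$ with $q<\infty$, and there is $C_0>0$ with $\vp_T\le C_0$ for all $T$. The subset $\Ka$ is dense in $\cC$. We refer to \cite{GZ,De} for these facts and for the other standard results of pluripotential theory used below. Set
$$
Z(T)=\int_Me^{-\vp_T}d\nu\in[e^{-C_0},\infty],
$$
$$
\cN=\{Z=\infty\},\qquad \cU=\{Z<\infty\},\qquad \cU_\Lambda=\{Z\le\Lambda\}.
$$
Thus $\cN$ is the set of currents whose multiplier ideal sheaf $\cI(\vp_T)$ is nontrivial. Tian's invariant $\alpha_M$ is the supremum of the $a>0$ for which $\int_Me^{-a\vp_T}d\nu$ is bounded on $\cC$.

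We need Berndtsson's openness theorem, combined with the semicontinuity theorem of Demailly and Koll\'ar.

\begin{known}\label{open}\cite{Be,DK}
Let $T\in\cC$ and $c>0$, and assume that $e^{-c\vp_T}$ is integrable near a compact set $K\subset M$. There is $p>1$ such that $e^{-c\vp_{T_j}}\to e^{-c\vp_T}$ in $L^p(K)$ whenever $T_j\to T$.
\end{known}

\begin{lemma}\label{basic}
The function $Z$ is continuous on $\cC$. The sets $\cN$ and $\cU_\Lambda$ are compact, and $\cU$ is convex and locally compact. For each $\Lambda$ there are $p>1$ and $B$ such that
\begin{equation}\label{Lp}
\int_Me^{-p\vp_T}d\nu\le B\qquad\text{for all }T\in\cU_\Lambda .
\end{equation}
Finally, $\cN$ is empty if and only if $\alpha_M>1$.
\end{lemma}

\begin{proof}
Continuity follows from Theorem \ref{open} at points of $\cU$ and from Fatou's lemma at points of $\cN$. Convexity of $\cU$ is H\"older's inequality. By Theorem \ref{open}, a bound of the form (\ref{Lp}) holds near each point of $\cU$, and we cover $\cU_\Lambda$ by finitely many such neighbourhoods. If $\cN$ is empty, then $\cC=\cU_\Lambda$ for some $\Lambda$, and (\ref{Lp}) gives $\alpha_M\ge p$. The converse is clear.
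\end{proof}

\begin{known}\label{kolo}\cite{Ko1,Ko2}
Let $p>1$ and let $f\in L^p$ be nonnegative with $\int_Mf\,d\nu=1$. There is a unique continuous $\omega_0$-plurisubharmonic function $\psi$ with $\MA(\psi)=f\nu$ and $\int_M\psi\,d\mu_0=0$. Its sup norm is bounded in terms of $p$ and $\|f\|_{L^p}$, and the map $f\mapsto\psi$ is continuous from $L^p$ to $C^0$.
\end{known}

\begin{definition}
For $T\in\cU$, let $RT\in\cU$ be the current with continuous potential such that
\begin{equation}\label{defR}
\MA(\vp_{RT})=\frac{e^{-\vp_T}}{Z(T)}\,\nu .
\end{equation}
\end{definition}

By Theorems \ref{open} and \ref{kolo}, the map $R:\cU\to\cU$ is well defined and continuous. It is injective, since the right-hand side of (\ref{defR}) determines $T$. If $T\in\Ka$, then $RT\in\Ka$ by \cite{Ya} and $\Ric(RT)=T$. So $R$ extends the inverse Ricci operator $\Ric^{(-1)}$ of \cite{Ke,Ru2}, and on $\Ka$ it commutes with automorphisms of $M$.

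Iterating $R$ improves regularity. The use of the Chern-Lu inequality for this purpose comes from \cite{Ru2}.

\begin{lemma}\label{reg}
Let $l\ge2$ and $k=l+3$. For every $\Lambda$ there is $C$ such that
$$
\|\vp_{R^kT}\|_{C^l}\le C\quad\text{and}\quad R^kT\ge C^{-1}\omega_0\qquad\text{for all }T\in\cU_\Lambda .
$$
\end{lemma}

\begin{proof}
Assume first that $T\in\Ka\cap\cU_{\Lambda+1}$, and write $R^jT=\omega_j=\omega_0+dd^c\psi_j$ with $\psi_j=\vp_{R^jT}$, for $1\le j\le k$. All bounds below depend only on $\Lambda$, $l$ and $(M,\omega_0)$. By (\ref{Lp}), Theorem \ref{kolo} and induction, the $\psi_j$ are uniformly bounded. Since $\Ric\omega_j>0$, the Chern-Lu inequality gives
$$
\Delta_j\log\tr_{\omega_j}\omega_0\ge-C_1\tr_{\omega_j}\omega_0,\qquad \Delta_j=\tr_{\omega_j}dd^c .
$$
As $\Delta_j\psi_j=n-\tr_{\omega_j}\omega_0$, the maximum principle applied to $\log\tr_{\omega_j}\omega_0-(C_1+1)\psi_j$ yields $\omega_j\ge C^{-1}\omega_0$.

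For $j\ge2$ the density of $\omega_j^n$ is bounded, by (\ref{defR}). Hence $\omega_j\le C\omega_0$, and $\psi_j$ is bounded in $C^{1,\beta}$ for every $\beta<1$. For $j\ge3$, therefore, $\psi_j$ has bounded Laplacian and solves a Monge-Amp\`ere equation whose right-hand side is bounded below and bounded in $C^{1,\beta}$. The Evans-Krylov estimate in the form of \cite{Wa} bounds $\psi_j$ in $C^{2,\beta'}$ for some $\beta'>0$. By the Schauder estimates, each further step gains two derivatives. So $\psi_k$ is bounded in $C^{l+1}$.

Any $T\in\cU_\Lambda$ is a limit of elements of $\Ka\cap\cU_{\Lambda+1}$. Since $R^k$ is continuous, the bounds pass to the limit.
\end{proof}

\section{Energy functionals and properness}\label{s2}

\subsection{The $F$ functional}

For $\omega=\omega_0+dd^c\vp\in\Ka$ put
$$
F^0(\vp)=-\frac1{(n+1)V}\sum_{i=0}^n\int_M\vp\,\omega_0^i\wedge\omega^{n-i},\qquad
F(\omega)=F^0(\vp)-\log\int_Me^{-\vp}d\nu .
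$$
Then $F$ is Ding's functional, and it is continuous for uniform convergence of potentials. Aubin's functional is $J(\omega)=F^0(\vp)+\int_M\vp\,d\mu_0$. We recall the following monotonicity property.

\begin{lemma}\label{mono}\cite{Ke,Ru2}
For $\omega\in\Ka$ one has $F(R\omega)\le F(\omega)$, with equality if and only if $\omega$ is K\"ahler-Einstein.
\end{lemma}

\begin{proof}
Choose potentials $\vp,\psi$ of $\omega,R\omega$ with $\int e^{-\vp}d\nu=\int e^{-\psi}d\nu=1$. The functional $F^0$ is convex with derivative $-\MA$, so
$$
F(\omega)-F(R\omega)\ge\int_M(\psi-\vp)\MA(\psi)=\int_M(\psi-\vp)e^{-\vp}d\nu\ge0
$$
by Jensen's inequality. Equality forces $\psi=\vp$, and the converse is clear.
\end{proof}

Let $G$ be the identity component of the automorphism group of $M$.

\begin{known}\label{coer}\cite{DT,DR1}
Assume that $M$ admits a K\"ahler-Einstein metric. Then $F$ is $G$-invariant, its minimisers are the K\"ahler-Einstein metrics, and there are $\epsilon,C>0$ such that $F(\omega)\ge\epsilon\inf_{g\in G}J(g^*\omega)-C$ on $\Ka$.
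\end{known}

A weak limit of forms with bounded $J$ has finite energy, hence zero Lelong numbers, and so lies in $\cU$ by Skoda's theorem. Sublevel sets of $J$ are thus relatively compact in $\cU$, and we obtain

\begin{corollary}\label{transl}
Assume that $M$ admits a K\"ahler-Einstein metric. For each $c$ there is $\Lambda$ such that the $G$-orbit of every $\omega\in\Ka$ with $F(\omega)\le c$ meets $\cU_\Lambda$.
\end{corollary}

The next lemma shows that automorphisms cannot keep all metrics away from $\cN$.

\begin{lemma}\label{var}
If the $G$-orbit of every $\omega\in\Ka$ meets a fixed set $\cU_\Lambda$, then $\cN$ is empty.
\end{lemma}

\begin{proof}
Fix $\omega\in\Ka$, put $\vp=\vp_\omega$, and consider $\ell(t)=\log\int_Me^{-t\vp}d\nu$ on $[0,1]$. We have $\ell(0)=0$, and $\ell'(0)=-\int\vp\,d\nu$ is bounded independently of $\omega$. Moreover $\ell''(t)$ is the variance of $\vp$ for the probability measure $m_t=e^{-t\vp-\ell(t)}\nu$. This measure is characterised by
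$$
-dd^c\log m_t=\omega_t:=(1-t)\omega_0+t\omega .
$$
For given $t$, choose $g\in G$ with $g^*\omega_t\in\cU_\Lambda$. Then $g^*m_t=e^{-\vp_{g^*\omega_t}}\nu/Z(g^*\omega_t)$, and by (\ref{Lp}) its density is bounded in $L^p$ in terms of $\Lambda$. The function $\vp\circ g$ differs by a constant from $\vp_{g^*\omega}-\vp_{g^*\omega_0}$, which is uniformly bounded in every $L^q$. By H\"older's inequality,
$$
\ell''(t)\le\int_M(\vp_{g^*\omega}-\vp_{g^*\omega_0})^2\,g^*m_t\le C(\Lambda).
$$
So $\log Z(\omega)=\ell(1)$ is bounded on $\Ka$. By density and continuity, $Z$ is bounded on $\cC$.
\end{proof}

\subsection{Properness of the inverse Ricci operator}

Ko\l odziej's estimate controls $RT$ in terms of $T$. To follow Nadel's iteration we need control in the opposite direction, and we need it along the whole segment from $T$ to $RT$. This is our main estimate.

\begin{proposition}\label{proper}
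For every $\Lambda$ there is $\Lambda'$ such that, for all $T\in\cU$ and $t\in[0,1]$,
$$
Z\big((1-t)T+tRT\big)\le\Lambda\quad\Longrightarrow\quad Z(T)\le\Lambda' .
$$
\end{proposition}

\begin{proof}
Write $\vp=\vp_T$, $\psi=\vp_{RT}$ and $\chi=(1-t)\vp+t\psi$. By (\ref{Lp}) there are $p>1$ and $B$, depending only on $\Lambda$, such that $\int e^{-p\chi}d\nu\le B$. Put $\delta=1-1/p$ and $c=2C_0+1$, and consider the set
$$
\Omega=\{\psi<\vp/p+c\}.
$$
We estimate the mass of $\MA(\psi)$ on $\Omega$ in two ways.

Since $\psi\le C_0$, the set $\Omega$ contains $\{\vp\ge-C_0\}$. The nonnegative function $C_0-\vp$ has $\mu_0$-mean $C_0$, so $\mu_0(\Omega)\ge1/2$ by Markov's inequality. As $\psi$ is bounded, for $m$ large we have $\Omega=\{\psi<u\}$, where $u=\max(\vp,-m)/p+c$. The function $u$ is bounded and satisfies $\omega_0+dd^cu\ge\delta\omega_0$. The comparison principle gives
\begin{equation}\label{low}
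\int_\Omega\MA(\psi)\ge\int_\Omega\MA(u)\ge\delta^n\mu_0(\Omega)\ge\frac{\delta^n}2 .
\end{equation}

On the other hand, $\vp=\vp/p+\delta\vp\le\vp/p+c$ on all of $M$. On $\Omega$ the same upper bound holds for $\psi$, hence for $\chi$. So $-\vp\le p(c-\chi)$ on $\Omega$, and
\begin{equation}\label{up}
\int_\Omega\MA(\psi)=\frac1{Z(T)}\int_\Omega e^{-\vp}d\nu\le\frac{e^{pc}B}{Z(T)} .
\end{equation}
From (\ref{low}) and (\ref{up}) we get $Z(T)\le2\delta^{-n}e^{pc}B$.
\end{proof}

\begin{corollary}\label{emb}
The map $R:\cU\to\cU$ is a closed embedding, properly homotopic to the identity. For every $l\ge2$ and every $\Lambda$, the currents in $R^{l+3}(\cU)\cap\cU_\Lambda$ have potentials bounded in $C^l$, and they are bounded below by a fixed positive multiple of $\omega_0$.
\end{corollary}

\begin{proof}
By Proposition \ref{proper}, the continuous map $(t,T)\mapsto(1-t)T+tRT$ from $[0,1]\times\cU$ to $\cU$ is proper. In particular $R$ is a proper continuous injection, hence a closed embedding. If $R^{l+3}T\in\cU_\Lambda$, we apply the proposition $l+3$ times with $t=1$ to bound $Z(T)$ in terms of $l$ and $\Lambda$. We conclude by Lemma \ref{reg}.
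\end{proof}

\section{The dynamics of the Ricci operator}\label{s3}

We use \v Cech cohomology with coefficients in a fixed abelian group, and we agree that $\widetilde H^{-1}(\emptyset)$ is the coefficient group. For a locally compact metrisable space $X$, the group $H_c^*(X)$ is the reduced cohomology of the one-point compactification. Properly homotopic maps therefore induce the same homomorphism. Also $H_c^*(\bigcap_kX_k)=\varinjlim H_c^*(X_k)$ for any decreasing sequence of closed subsets $X_k\subset X$; see \cite[Chapter II]{Br}.

\begin{theorem}\label{main}
Let $M$ be a Fano manifold.
\begin{enumerate}
\item[(i)] One has $\Kinf=\bigcap_{k\ge0}R^k(\cU)$. This set is closed in $\cU$, and the weak and $C^\infty$ topologies agree on it. It is locally compact, and $\Ric$ is a homeomorphism of it onto itself.
\item[(ii)] For every $q\ge0$, the connecting homomorphism of the pair $(\cC,\cN)$ and the restriction map are isomorphisms
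$$
\widetilde H^{q-1}(\cN)\ \xrightarrow{\ \partial\ }\ H_c^q(\cU)\ \longrightarrow\ H_c^q\big(\Kinf\big).
$$
\item[(iii)] If $\omega\in\Kinf$ is not K\"ahler-Einstein, then every weak limit point of the sequence $\Ric^{(k)}\omega$ belongs to $\cN$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $X=\bigcap_kR^k(\cU)$. If $\omega\in\Kinf$, then $\omega=R^k(\Ric^{(k)}\omega)$ for every $k$, so $\omega\in X$. Conversely, the elements of $X$ are smooth K\"ahler forms by Lemma \ref{reg}. If $\omega\in X$, its unique preimage under $R$ also lies in $X$. This preimage is then a K\"ahler form, and it equals $\Ric\omega$. By induction $\omega\in\Kinf$.

By Corollary \ref{emb}, the set $X$ is closed in $\cU$, hence locally compact. The map $R$ restricts to a homeomorphism of $X$, with inverse $\Ric$. A sequence which converges weakly in $X$ stays in some $\cU_\Lambda$. By the same corollary it is bounded in every $C^l$, so it converges smoothly.

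(ii) The sets $X_k=R^k(\cU)$ are closed in $\cU$, and $R^k:\cU\to X_k$ is a homeomorphism. Under these homeomorphisms the inclusion $X_{k+1}\subset X_k$ becomes the map $R:\cU\to\cU$, which is properly homotopic to the identity. So all the restriction maps $H_c^*(X_k)\to H_c^*(X_{k+1})$ are isomorphisms. Passing to the direct limit, $H_c^*(\cU)\to H_c^*(X)$ is an isomorphism. Since $\cC$ is compact and contractible, the exact sequence
$$
\cdots\to H^{q-1}(\cC)\to H^{q-1}(\cN)\xrightarrow{\ \partial\ }H_c^q(\cU)\to H^q(\cC)\to\cdots
$$
gives the other isomorphism.

(iii) Suppose that $\Ric^{(k_i)}\omega\to\omega'\in\cU$ with $k_i\to\infty$. By (i), $\omega'\in\Kinf$ and the convergence is smooth. Likewise $\Ric^{(k_i-1)}\omega\to R\omega'$ smoothly. By Lemma \ref{mono} the sequence $F(\Ric^{(k)}\omega)$ is nondecreasing, so its limit equals both $F(\omega')$ and $F(R\omega')$. Hence $\omega'$ is K\"ahler-Einstein. Now $F(\omega)\le F(\omega')=\min F$, and Theorem \ref{coer} shows that $\omega$ is K\"ahler-Einstein.
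\end{proof}

\begin{remark}
Part (iii) strengthens the non-convergence statement of \cite{Ke}. For the inverse iteration on a manifold without K\"ahler-Einstein metric, multiplier ideal sheaves of exponent greater than $1$ were constructed in \cite{Ru1}.
\end{remark}

We can now decide when infinite Ricci index forces a metric to be Einstein.

\begin{theorem}\label{rigid}
Let $M$ be a Fano manifold. The set $\Kinf$ is nonempty and consists of K\"ahler-Einstein metrics if and only if $\alpha_M>1$. If $M$ admits a K\"ahler-Einstein metric and $\alpha_M\le1$, then $F$ takes every value $c>\min F$ on $\Kinf$.
\end{theorem}

\begin{proof}
If $\alpha_M>1$, then $\cN$ is empty. By Theorem \ref{main}(ii), $H_c^0(\Kinf;\mathbb Z)=\mathbb Z$, so $\Kinf$ is nonempty. By Theorem \ref{main}(iii) and the compactness of $\cC$, all its elements are K\"ahler-Einstein. The converse follows from the last assertion, which we now prove.

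Assume that $M$ admits a K\"ahler-Einstein metric and that $\alpha_M\le1$, so that $\cN\ne\emptyset$. We claim that $F$ is unbounded above on $R^k(\Ka)$ for every $k\ge1$. Otherwise Corollary \ref{transl} gives $\Lambda$ such that, for each $\omega\in\Ka$, some form $g^*R^k\omega=R^k(g^*\omega)$ lies in $\cU_\Lambda$. By Proposition \ref{proper}, $Z(g^*\omega)$ is then bounded in terms of $k$ and $\Lambda$. This contradicts Lemma \ref{var}.

Fix $c>\min F$. The set $\Ka$ is convex and contains a K\"ahler-Einstein metric, which is fixed by $R$. The function $F\circ R^k$ is continuous along segments, by Theorem \ref{kolo}. So the claim provides $\omega^{(k)}\in R^k(\Ka)$ with $F(\omega^{(k)})=c$. Both conditions are $G$-invariant. By Corollary \ref{transl} we may thus assume that $\omega^{(k)}\in\cU_\Lambda$, with $\Lambda$ independent of $k$. By Corollary \ref{emb}, a subsequence converges smoothly to a K\"ahler form $\omega$ with $F(\omega)=c$. The sets $R^k(\cU)$ are closed in $\cU$ and decreasing, so $\omega$ lies in all of them. Hence $\omega\in\Kinf$.
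\end{proof}

\section{The case of an anticanonical divisor with canonical singularities}\label{s4}

If $s\in H^0(M,-K_M)$ has divisor $D$, then $[D]=\omega_0+dd^c\log|s|^2$, and $|s|^{-2}$ is not integrable. So $D\mapsto[D]$ embeds the linear system $|-K_M|\simeq\mathbb P^N$ in $\cN$, where $N=h^0(-K_M)-1$. Throughout this section we assume:
\begin{quote}
$(*)$\quad $n\ge2$, the system $|-K_M|$ is nonempty, and its general member is normal with canonical singularities.
\end{quote}
This holds for instance when $n\ge2$ and some anticanonical divisor is smooth. Our aim is to show that a dense open subset of $\mathbb P^N$ is open in $\cN$. The fundamental class of $\mathbb P^N$ will then survive in $\cN$.

Let $v=\ord_E$ be a divisorial valuation, given by a prime divisor $E$ on a smooth birational model of $M$. We denote by $A(v)$ its log discrepancy. We denote by $v(T)$ the generic Lelong number along $E$ of the pull-back of $T$, so that $v([D])=v(D)$. We shall use the valuative criterion of integrability.

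\begin{known}\label{val}\cite{BFJ}, \cite[Appendix B]{BBJ}
Let $T\in\cC$ and $c>0$. If a section $s$ of a line bundle on $M$ satisfies $\int|s|^2e^{-c\vp_T}d\nu<\infty$, then $c\,v(T)\le v(s)+A(v)$ for every $v$. If there is $\theta<1$ such that $v(T)\le\theta A(v)$ for every $v$, then $T\in\cU$.
\end{known}

A general $D\in|-K_M|$ is connected and normal, hence irreducible. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(M,D)$ is purely log terminal. If $N\ge1$, the system $|-K_M|$ has no fixed component, and we let $\pi:\widetilde M\to M$ be a resolution of its base ideal. If $N=0$, we let $\pi$ be a log resolution of its unique member. By Bertini's theorem, there is a nonempty Zariski open set $\cB\subset|-K_M|$ such that every $D\in\cB$ is normal with canonical singularities, and its strict transform $\widetilde D$ is smooth and lies in a fixed linear system. For $D\in\cB$ we have
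\begin{equation}\label{discr}
K_{\widetilde M}+\widetilde D=\pi^*(K_M+D)+\sum_ia_iE_i,\qquad a_i\ge0,
\end{equation}
with $E_i$ exceptional. Indeed, the $a_i$ are integers greater than $-1$.

The first lemma is close to Berman's estimate for the $\alpha$-invariant of a pair \cite{Bm}.

\begin{lemma}\label{adj}
There is $\alpha_0\in(0,1]$ such that, for every $D\in\cB$, every $T\in\cC$ with $\ord_D(T)=0$, and every $v$,
$$
v(D)+\alpha_0\,v(T)\le A(v).
$$
\end{lemma}

\begin{proof}
Let $H$ be very ample on $\widetilde M$. Choose $\alpha_0\in(0,1]$ such that
$$
\alpha_0\,\pi^*(-K_M)\cdot H^{n-1}<1,\qquad \alpha_0\,\pi^*(-K_M)\cdot\widetilde D\cdot H^{n-2}<1 .
$$
These conditions do not depend on $D\in\cB$. Let $\Delta\sim_{\mathbb Q}-\alpha_0K_M$ be an effective $\mathbb Q$-divisor whose support does not contain $D$. Then $\pi^*\Delta$ and its restriction to $\widetilde D$ have multiplicity less than $1$ at every point, so both are Kawamata log terminal. By inversion of adjunction, $(\widetilde M,\widetilde D+\pi^*\Delta)$ is log canonical. In view of (\ref{discr}), so is $(M,D+\Delta)$. That is,
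\begin{equation}\label{lc}
v(D)+v(\Delta)\le A(v)\qquad\text{for every }v.
\end{equation}

By Nadel vanishing and Castelnuovo-Mumford regularity, there is $m_0$ such that $\mathcal O(-(m+m_0)K_M)\otimes\cI(m\vp_T)$ is globally generated for all $m\ge1$; see \cite{De}. Since $\ord_D(T)=0$, the ideal $\cI(m\vp_T)$ is trivial at a general point of $D$. So this sheaf has a section whose divisor $\Delta_m$ does not contain $D$. Theorem \ref{val} gives $v(\Delta_m)\ge m\,v(T)-A(v)$. We apply (\ref{lc}) to $\Delta=\frac{\alpha_0}{m+m_0}\Delta_m$ and let $m\to\infty$.
\end{proof}

The second lemma attaches a divisor to every current close to a member of $\cB$.

\begin{lemma}\label{horm}
Let $D\in\cB$ and $1<\gamma<2$, and let $T_j\to[D]$ in $\cC$. For all large $j$ there is a nonzero $s_j\in H^0(M,-K_M)$, with divisor in $\cB$, such that
$$
\int_M|s_j|^2e^{-\gamma\vp_{T_j}}d\nu<\infty .
$$
\end{lemma}

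\begin{proof}
Let $s$ be a section defining $D$ with $|s|\le1$. Put $x=\log|s|^2$, $\vp_j=\vp_{T_j}$ and $\beta=(2-\gamma)/3$. On the affine manifold $M\setminus D$ we have $dd^cx=-\omega_0$. Hence
$$
\omega_\beta:=\omega_0+dd^ce^{\beta x}=(1-\beta e^{\beta x})\,\omega_0+\beta^2e^{\beta x}\,\tfrac{\sqrt{-1}}{2\pi}\partial x\wedge\bar\partial x
$$
is a K\"ahler form there, and $|\bar\partial x|^2_{\omega_\beta}\le Ce^{-\beta x}$.

Fix a smooth function $\eta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $r>1$ put $\eta_r=\eta(x+r)$. The form $\bar\partial\eta_r$ is supported in the compact set $\Sigma_r=\{-r\le x\le1-r\}$, where $|\bar\partial\eta_r|^2_{\omega_\beta}\le Ce^{\beta r}$. The potential of $[D]$ is $x$ plus a constant, and it is smooth off $D$. So Theorem \ref{open} shows that, for fixed $r$, the functions $e^{-\gamma\vp_j}$ converge in $L^1(\{x\ge-r\})$ to a fixed multiple of $e^{-\gamma x}$.

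We view sections of $-K_M$ as $(n,0)$-forms with values in $-2K_M$. We multiply the metric $|\cdot|^2$ of $-2K_M$ by $\exp(-\gamma\vp_j-(2-\gamma)e^{\beta x})$. The curvature becomes
$$
\gamma T_j+(2-\gamma)\omega_\beta\ge(2-\gamma)\omega_\beta .
$$
Note that $e^{\beta x}$ is bounded. For large $j$, the H\"ormander-Demailly estimate \cite{De} on $M\setminus D$ gives $u_j$ with $\bar\partial u_j=s\,\bar\partial\eta_r$ and
$$
\int_M|u_j|^2e^{-\gamma\vp_j}d\nu\le Ce^{\beta r}\int_{\Sigma_r}e^{x-\gamma\vp_j}d\nu ,
$$
where $C$ is independent of $j$ and $r$. We have $1-\gamma=2\beta-(1-\beta)$, and $e^{-(1-\beta)x}$ is integrable because $(M,D)$ is log canonical. Therefore
$$
\limsup_{j\to\infty}\int_M|u_j|^2e^{-\gamma\vp_j}d\nu\le Ce^{\beta r}\int_{\Sigma_r}e^{2\beta x}e^{-(1-\beta)x}d\nu\le Ce^{-\beta r}.
$$

The section $s_j=\eta_rs-u_j$ is holomorphic off $D$. It is square integrable, since $\vp_j\le C_0$, so it extends to $M$. It satisfies the required integrability condition for large $j$. Finally,
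$$
\limsup_{j\to\infty}\|s_j-s\|_{L^2(\nu)}\le\|(1-\eta_r)s\|_{L^2(\nu)}+Ce^{-\beta r/2}.
$$
The right-hand side tends to $0$ as $r\to\infty$. As $\cB$ is open, it suffices to fix $r$ large enough.
\end{proof}

\begin{proposition}\label{isol}
The set $\cB$ is open in $\cN$.
\end{proposition}

\begin{proof}
Let $D\in\cB$ and let $T_j\in\cN$ converge to $[D]$. Apply Lemma \ref{horm} with $\gamma=2-\alpha_0/4$, and let $D_j\in\cB$ be the divisor of $s_j$. We show that $T_j=[D_j]$.

Put $a=\ord_{D_j}(T_j)$. By Siu's decomposition theorem, $T_j-a[D_j]$ is a positive current in the class $(1-a)c_1(M)$. So $a\le1$, and $T_j=[D_j]$ if $a=1$. Suppose that $a<1$. Then
$$
T_j=a[D_j]+(1-a)T',\qquad T'\in\cC,\quad\ord_{D_j}(T')=0 .
$$
Let $v$ be a divisorial valuation. Theorem \ref{val} and Lemma \ref{adj} give
$$
\gamma\,v(T_j)\le v(D_j)+A(v),\qquad v(D_j)+\alpha_0\,v(T')\le A(v).
$$
If $v(D_j)\le(1-\alpha_0/2)A(v)$, the first inequality yields
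$$
v(T_j)\le\frac{2-\alpha_0/2}{2-\alpha_0/4}\,A(v).
$$
Otherwise the second one yields $v(T')\le A(v)/2$ and $v(D_j)\le A(v)$, whence
$$
v(T_j)\le\frac{1+a}2\,A(v).
$$
Both constants are less than $1$ and independent of $v$. By Theorem \ref{val}, $T_j\in\cU$, which is a contradiction.
\end{proof}

We now combine this with Theorem \ref{main}.

\begin{theorem}\label{exist}
Let $M$ be a Fano manifold satisfying $(*)$.
\begin{enumerate}
\item[(i)] There is a K\"ahler form $\omega$, which is not Einstein, such that $\Ric^{(k)}\omega>0$ for all $k\ge1$.
\item[(ii)] For every $D\in|-K_M|$, the current $[D]$ is a weak limit of elements of $\Kinf$.
\item[(iii)] If $N=h^0(-K_M)-1\ge1$, then $H_c^{2N+1}(\Kinf;\mathbb Z)\ne0$. In particular the covering dimension of $\Kinf$ is at least $2N+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use integer coefficients. The closure of $\Kinf$ in $\cC$ is $\Kinf\cup\cN'$, where $\cN'$ is a closed subset of $\cN$.

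Suppose first that $N\ge1$. Let $W\subset\cB$ be an open ball. By Proposition \ref{isol}, it is open in $\cN$. Let $e_W\in H^{2N}(\cN)$ be the extension by zero of a generator of $H_c^{2N}(W)$. Its restriction to $\mathbb P^N$ generates $H^{2N}(\mathbb P^N)$, so $e_W\ne0$. By Theorem \ref{main}(ii), the restriction of $\partial e_W$ to $\Kinf$ is nonzero, which proves (iii). By naturality, this restriction is the image of $e_W|_{\cN'}$ under the connecting homomorphism of the pair $(\Kinf\cup\cN',\cN')$. Hence $e_W|_{\cN'}\neq0$, and $W$ meets $\cN'$. As $W$ is arbitrary, $\cB$ is dense in $\mathbb P^N$ and $\cN'$ is closed, we get (ii).

Suppose next that $N=0$. Then $W=\{[D]\}$ is open and closed in $\cN$. If $\cN\ne W$, the indicator function $e_W$ is nonzero in $\widetilde H^0(\cN)$, and the same argument proves (ii). If $\cN=W$, then for each $0<t<1$ the compact set $(1-t)\omega_0+t\,\cC$ is contained in $\cU$, so $Z$ is bounded on it. This means that $\alpha_M\ge1$. By Tian's criterion $\alpha_M>n/(n+1)$ \cite{Ti}, the manifold $M$ admits a K\"ahler-Einstein metric. Since $\cN\ne\emptyset$, Theorem \ref{rigid} gives an element of $\Kinf$ which is not Einstein. Its orbit converges to $[D]$ by Theorem \ref{main}(iii), and (ii) holds again.

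By (ii), $\Kinf$ is nonempty. As $\cN\ne\emptyset$, we have $\alpha_M\le1$, and (i) follows from Theorem \ref{rigid}.
\end{proof}

\section{Applications and examples}\label{s5}

\subsection{Manifolds of small dimension}

\begin{corollary}
Let $M$ be a Fano manifold such that $n\le4$ or $|-K_M|$ is base point free. Then $M$ carries a K\"ahler metric which is not Einstein and whose iterated Ricci forms are all positive.
\end{corollary}

\begin{proof}
For $M=\mathbb P^1$ this follows from Theorem \ref{rigid}. In the other cases we check $(*)$. The general anticanonical divisor is smooth if $|-K_M|$ is base point free, by Bertini's theorem. It is also smooth if $n=2$, which is classical, and if $n=3$, by Shokurov's theorem \cite{Sh}. For $n=4$, Kawamata \cite[Theorem 5.2]{Kw} proved that $|-K_M|$ is nonempty and that its general member has canonical singularities.
\end{proof}

For example, let $M$ be $\mathbb P^2$ blown up in three non-collinear points, the surface studied numerically in \cite{Ke}. Its K\"ahler-Einstein metrics form a family of real dimension $2$, while $\dim\Kinf\ge13$. The blow-up of $\mathbb P^2$ in one point has no K\"ahler-Einstein metric, and yet $\dim\Kinf\ge17$.

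\subsection{The case of del Pezzo surfaces of degree one}

Here is a case where (\ref{iso}) can be evaluated completely.

\begin{proposition}
Let $M$ be a del Pezzo surface of degree one with no cuspidal anticanonical curve. Then $\cN=|-K_M|\simeq\mathbb P^1$. Consequently $H_c^*(\Kinf)\simeq H_c^*(\mathbb R^3)$, and every infinite orbit which is not Einstein accumulates only on anticanonical curves.
\end{proposition}

\begin{proof}
The members of the pencil $|-K_M|$ are irreducible and at worst nodal, hence log canonical. Let $T\in\cN$, let $y$ be a point near which $e^{-\vp_T}$ is not integrable, and let $D$ be a member through $y$. If $T\ne[D]$, write $T=a[D]+(1-a)T'$ with $a<1$, $T'\in\cC$ and $\ord_D(T')=0$.

The function $e^{-\vp_{T'}}$ is not integrable near $y$. Otherwise Theorem \ref{open} and H\"older's inequality would make $e^{-\vp_T}$ integrable there. By Skoda's theorem the Lelong number of $T'$ at $y$ is at least $1$, and it is at most $T'\cdot D=1$. In this equality case, the points of Lelong number at least $1$ form a curve through $y$ \cite{GuZ}. So $T'\ge[D']$ for some irreducible curve $D'\ni y$. Intersecting with $-K_M$ gives $T'=[D']$, and thus $D'\in|-K_M|$.

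The distinct curves $D$ and $D'$ have intersection number $1$, so they are smooth and transversal at $y$. For $0<a<1$ the function $e^{-\vp_T}$ would then be integrable near $y$. Hence $a=0$ and $T=[D']$. The remaining statements follow from Theorem \ref{main}.
\end{proof}

\subsection{Remaining questions}

Theorem \ref{main} determines the cohomology with compact supports of $\Kinf$, but not its homeomorphism type. We have not shown that an infinite orbit converges to a single current. Nor have we shown that $\Kinf$ is nonempty on every Fano manifold. By Theorems \ref{main} and \ref{exist}, a counterexample would have no K\"ahler-Einstein metric, would have dimension at least five, would violate $(*)$, and would have a nonempty acyclic space $\cN$. Condition $(*)$ is expected to hold for all $n\ge2$, in line with the effective non-vanishing conjecture of \cite{Kw}.

\end{document}
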